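\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\mathbb{E}}
\newcommand\V{\mathbb{V}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\HS{\mathrm{HS}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Counting inversions in arbitrary sets of positive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many roots in a given set $I$ of positive roots are made negative by a random element of a finite Coxeter group. Kahle and Stump proved limit theorems when $I$ consists of all positive roots or of all simple roots. For groups with dihedral parabolic subgroups of bounded size, we show that the central and the local limit theorem are equivalent for arbitrary sets~$I$. We give a type-free criterion of Lindeberg--Feller form for both, with sharp error bounds. For order ideals in root posets both theorems hold with error $O(|I|^{-1/5})$, and the exponent $1/5$ is optimal. This answers a question of Meier and Stump.
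\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The numbers of inversions and of descents of a random permutation are approximately normal, and the approximation is accurate down to single probabilities~\cite{Ben}. Kahle and Stump~\cite[Theorems~6.1 and~6.2, Corollary~6.8]{KS} determined the sequences of finite Coxeter groups for which these central and local limit theorems persist. Both statistics count the roots in a set $I$ that a group element makes negative. The proofs rest on factorizations of generating functions, which are not available for other sets~$I$, see~\cite[Remark~2.1]{KS}.

In this paper we treat every set~$I$. Let $s^2$ be the variance of the statistic, and assume for now that the dihedral parabolic subgroups have bounded size, as they do in Weyl groups. We attach to $I$ a number $d$ that replaces the maximal degree in the criterion of Kahle and Stump. We prove that $d/s\to0$ if and only if the central limit theorem holds and every root in $I$ is orthogonal to all but $o(s^2)$ roots in~$I$. The local limit theorem then holds with error $O(d^2/s^2)$. With no condition on $I$ at all, the central limit theorem implies the local one. Finally, we extend the central limit criterion to dihedral components of unbounded size.

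\medskip

The closest earlier work is by Meier and Stump~\cite{MS}. Building on results of B\'ona~\cite{Bon} and Pike~\cite{Pik} for permutations, they proved central limit theorems for antichains in root posets and for the set of roots of height at most~$k$. For the latter in $\mathfrak S_n$, the rates of convergence in~\cite{Pik,MS} require $k\ll n^{1/3}$ or $k\gg n^{2/3}$. We obtain the rate $n^{-1/2}$ for all~$k$. Meier and Stump asked whether all order ideals of growing size satisfy a central limit theorem. We show that they do, and that the optimal rate in both the central and the local limit theorem is $|I|^{-1/5}$.

In other directions, the problem on two-sided descents posed in~\cite{KS} was solved in~\cite{BR,Fer}. Joint limits are studied in~\cite{Dor}, and normal approximation of doubly indexed permutation statistics in~\cite{LSX}. Spectral conditions for the normality of quadratic statistics are classical~\cite{dJ}. Our criterion is analogous to the one in~\cite{BDMM} for quadratic forms on graphs.

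\medskip

Section~\ref{sec:setup} defines $d$ and writes the statistic as a sum of random signs with random coefficients. Sections~\ref{sec:var} and~\ref{sec:char} use this to estimate the characteristic function near the origin and away from it. Section~\ref{sec:ideals} bounds $d$ for order ideals. The main results are Theorems~\ref{thm:main}, \ref{thm:rate} and~\ref{thm:ideals} in Section~\ref{sec:limits}.

\section{Probability distributions from sets of positive roots}
\label{sec:setup}

Let $W$ be a finite Coxeter group with simple roots $\Delta$ and positive roots $\Phi^+$, all of length one. For a nonempty set $I\subseteq\Phi^+$ and a uniformly random $w\in W$, put
\[
X=X_I=\#\{\beta\in I\mid w(\beta)\in-\Phi^+\}.
\]
Multiplication by the longest element shows that $X$ is symmetric about its mean $\mu=|I|/2$. We write $s^2=\V(X)$ and $\varphi(t)=\E\, e^{it(X-\mu)}$. The quadratic form
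\[
Q_I(x)=\sum_{\beta,\gamma\in I}\langle\beta,\gamma\rangle^2\langle\beta,x\rangle\langle\gamma,x\rangle
=\Big\|\sum_{\beta\in I}\langle\beta,x\rangle\,\beta\beta^T\Big\|_\HS^2
\]
is positive semidefinite. We define the \emph{degree} and the \emph{dependency number} of $I$ by
\[
d=d(I)=\max\Big\{1,\ \max_{|x|=1}\sqrt{Q_I(x)}\Big\},\qquad
D=D(I)=\max_{\beta\in I}\#\{\gamma\in I\mid\langle\beta,\gamma\rangle\ne0\}.
\]
Here and below, $\|\cdot\|_\HS$ and $\|\cdot\|$ are the Hilbert--Schmidt and operator norms of a matrix, and $\|\cdot\|_p$ is the $L^p$-norm of a random variable.

Let $m_{\max}$ be the largest order of a product of two simple reflections. \emph{Except in Corollary~\ref{cor:dihedral} and Remark~\ref{rem:dihedral}, we assume $m_{\max}\le m_0$ for a fixed number~$m_0$.} The choice $m_0=6$ covers all Weyl groups. The positive constants $c,C$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on~$m_0$.

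\subsection{Sets of roots in classical types}

Realize the components of types $A$, $B$ and $D$ on disjoint sets of coordinates. When working in coordinates, we rescale their roots to $\pm e_u\pm e_v$ and $\pm e_v$. Call a root $\pm e_v\in I$ \emph{isolated} if it is orthogonal to all other roots in~$I$. Let $I'$ consist of the roots of $I$ that lie in classical components and are not isolated.

Let the coordinates $U_v$ of a vector $U$ be independent and uniform on $[-1,1]$. The law of $U$ is invariant under signed permutations, so $U$ lies in a uniformly random chamber of the classical components. We may therefore write
\[
X-\mu=X'+\sum_j\xi_j,\qquad X'=\frac12\sum_{\beta\in I'}\sgn\langle\beta,U\rangle,
\]
with $X'$ and the $\xi_j$ independent. There is one $\xi_j$ for each isolated root and one for each nonclassical component meeting~$I$. The laws of the $\xi_j$ are symmetric and come from a finite list depending on~$m_0$. Each has two atoms at distance one, because the statistic grows in steps of at most one along a reduced word for the longest element. Hence
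\begin{equation}\label{eq:xi}
|\xi_j|\lesssim1,\qquad \V(\xi_j)\asymp1,\qquad |\E\, e^{it\xi_j}|\le e^{-ct^2}\quad\text{for }|t|\le\pi.
\end{equation}

Let $G$ be the graph whose vertices are the coordinates used by $I'$ and whose edges are the two-element supports of roots in~$I'$. Let $e(G)$ be its number of edges, $g_v\ge1$ the valency of $v$, and $g_{\max}$ the maximal valency. Maxima over vertices are zero if $G$ is empty. Define a matrix $M$ with zero diagonal, a vector $a$, and numbers $\sigma_v\ge1$ by
\[
M_{vu}=\sum_{\beta\in I',\ \operatorname{supp}\beta=\{u,v\}}\beta_v,\qquad a_v=\sum_uM_{vu},\qquad \sigma_v^2=a_v^2+g_v.
\]
Put $b_v=\pm1$ if $\pm e_v\in I'$, and $b_v=0$ otherwise. An edge $uv$ supports either one root or two orthogonal roots, so
\begin{equation}\label{eq:entries}
(|M_{vu}|,|M_{uv}|)\in\{(1,1),(2,0),(0,2)\}.
\end{equation}

Write $U_v=\eps_vR_v$, with independent uniform signs $\eps_v$ and $R_v$ uniform on $[0,1]$. Set
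\[
Y_v=\frac12\Big(b_v+\sum_uM_{vu}\one\{R_u<R_v\}\Big),\qquad Y_j=|\xi_j|.
\]
The index $\alpha$ will run through all vertices $v$ and all indices~$j$.

\begin{proposition}\label{prop:signs}
We have $X'=\sum_v\eps_vY_v$ and $\varphi(t)=\E\prod_\alpha\cos(tY_\alpha)$. Moreover,
\begin{equation}\label{eq:variance}
\V(X')=\frac14\sum_v\Big(b_v^2+b_va_v+\frac{a_v^2}3+\frac16\sum_uM_{vu}^2\Big)\asymp|a|^2+e(G)\asymp\sum_v\sigma_v^2,
\end{equation}
and $\|Y_v\|_8\lesssim\sigma_v$ and $s^2\gtrsim|I|$.
\end{proposition}

\begin{proof}
The sign of $\langle\beta,U\rangle$ is $\beta_v\eps_v$, where $v$ maximizes $R_v$ on the support of~$\beta$. This gives the first formula. The second follows by averaging over the signs $\eps_v$ and the signs of the~$\xi_j$.

Given $R_v=r$, the variable $2Y_v-b_v$ is a sum of $g_v$ independent bounded terms, with mean $ra_v$ and variance $r(1-r)\sum_uM_{vu}^2$. Integrating over $r$ and using~\eqref{eq:entries} gives~\eqref{eq:variance}, and Hoeffding's inequality gives the moment bound. The last claim follows from $|I'|\le4e(G)$ and~\eqref{eq:xi}.
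\end{proof}

\begin{remark}
In type $A$, the cosine formula also follows by iterating a splitting recursion for Eulerian polynomials of digraphs, see~\cite[Section~2]{CSS}. The subdivision into cells in the proof of Theorem~\ref{thm:decay} is a probabilistic form of the same recursion.
\end{remark}

\begin{lemma}\label{lem:degree}
We have $d\asymp1+\|M\|+\max_v|a_v|$ and $D\asymp1+g_{\max}$. In particular,
\[
\max_v\sigma_v\lesssim d\lesssim\min\{s,1+g_{\max}\}.
\]
\end{lemma}

\begin{proof}
The form $Q_I$ is the orthogonal sum of $Q_{I'}$ and of forms of bounded norm. Let $\widehat M$ be $M^T$ plus the diagonal matrix with entries $a_v+2^{3/2}b_v$. Computing the entries of $\sum_{\beta\in I'}\langle\beta,x\rangle\beta\beta^T$ for unit roots gives
\[
8Q_{I'}(x)=|\widehat Mx|^2+\sum_{u\ne v}(M_{vu}x_u+M_{uv}x_v)^2.
\]
The last sum is at most $4\sum_ux_u^2\sum_vM_{vu}^2\le4\|M\|^2|x|^2$. No diagonal entry of $\widehat M$ exceeds $\|\widehat M\|$ in modulus, so $\|\widehat M\|\asymp\|M\|+\max_v|a_v+2^{3/2}b_v|$. This proves the estimate for~$d$.

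Roots with disjoint supports are orthogonal, and roots whose supports share exactly one vertex are not. This proves the estimate for~$D$. For the last claim, \eqref{eq:entries} gives $g_v\le\|M\|^2\le4e(G)$, and it bounds the absolute row and column sums of $M$ by $2g_{\max}$.
\end{proof}

Thus $d(\Delta)\asymp1$, while $d(\Phi^+)$ is comparable to the maximal degree of~$W$. In these two cases, $d/s\to0$ is the condition in Theorem~6.2 and Theorem~6.1 of~\cite{KS}, respectively.

\section{The conditional variance}
\label{sec:var}

Given all $Y_\alpha$, the variance of $X$ is $V=\sum_\alpha Y_\alpha^2$, and $\E V=s^2$. Put
\[
P=M^TM,\qquad \Xi=s^2+\sum_v\sigma_v^4,\qquad \eta=d^2/s^2,\qquad \widetilde X=(X-\mu)/s.
\]
By~\eqref{eq:xi}, Proposition~\ref{prop:signs} and Lemma~\ref{lem:degree},
\begin{equation}\label{eq:fourth}
\sum_\alpha\|Y_\alpha\|_8^4\lesssim\Xi\lesssim d^2s^2.
\end{equation}

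\begin{theorem}\label{thm:var}
We have $\|P\|_\HS^2\lesssim\V(V)+\Xi\lesssim d^2s^2$ and $\|V-s^2\|_4^2\lesssim\V(V)$.
\end{theorem}

The theorem gives both upper and lower bounds for the distance to the normal law.

\begin{corollary}\label{cor:upper}
For all real $\tau$,
\[
|\varphi(\tau/s)-e^{-\tau^2/2}|\lesssim\eta\,\tau^4e^{-\tau^2/4}+\eta^2(\tau^4+\tau^8).
\]
\end{corollary}

\begin{corollary}\label{cor:lower}
We have $\|P\|_\HS^2\lesssim s^4\,\big|\E\, e^{-\widetilde X^2/2}-2^{-1/2}\big|+\Xi$.
\end{corollary}

We use the Hoeffding decomposition $f=\sum_Sf_S$ of a function of the independent variables~$R_v$. The component $f_S$ depends only on the variables in $S$ and has mean zero in each of them. Distinct components are orthogonal.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Write $V=V'+V''$ with $V'=\sum_vY_v^2$. The two parts are independent, and $\V(V'')\lesssim s^2$. Put $\chi_u(x)=\one\{R_u<x\}-x$ and $F(x)=b+xa+M\chi(x)$. Then $2Y_v=F_v(R_v)$, and the function $F_v$ does not depend on~$R_v$. Hence
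\[
4V'=H+\sum_vJ_v,\qquad H=\int_0^1|F(x)|^2dx,\qquad J_v=F_v(R_v)^2-\int_0^1F_v(x)^2dx.
\]
The component $(J_v)_S$ vanishes unless $v\in S$ and $|S|\le3$. Each $S$ thus occurs in at most three of the $J_v$, so
\begin{equation}\label{eq:J}
\V\Big(\sum_vJ_v\Big)\le3\sum_v\E J_v^2\lesssim\Xi.
\end{equation}
Up to an additive constant, $H$ equals
\[
\sum_u\int_0^1\Big(2\big(M^T(b+xa)\big)_u\chi_u(x)+P_{uu}\chi_u(x)^2\Big)dx+2\sum_{u<w}P_{uw}\int_0^1\chi_u(x)\chi_w(x)\,dx.
\]
The terms of the first sum are independent. Those of the second sum are the components $H_{\{u,w\}}$, and the variance of $\int\chi_u\chi_w$ is a positive absolute constant. Therefore
\[
\sum_{u<w}P_{uw}^2\lesssim\V(H)\lesssim|M^Tb|^2+|M^Ta|^2+\|P\|_\HS^2\le\|M\|^2\big(|b|^2+|a|^2+\|M\|_\HS^2\big)\lesssim d^2s^2.
\]
Together with $P_{uu}\le4g_u$, \eqref{eq:fourth} and~\eqref{eq:J}, this proves the first claim.

For the second claim, note that $V'$ is a linear combination of functions of the relative order of at most three variables. So $V'_S=0$ for $|S|>3$. For $|S|\le3$, the component $V'_S$ is a polynomial of degree at most three on each region of $[0,1]^S$ where the order of the coordinates is fixed. Such functions form a space of bounded dimension, whence $\|V'_S\|_4\lesssim\|V'_S\|_2$.

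By the inequalities of Burkholder and Minkowski, martingale differences satisfy $\|\sum f_k\|_4^2\lesssim\sum\|f_k\|_4^2$. For each size of $S$, apply this $|S|$ times: group the components by the largest element of $S$, then by the second largest, and so on. At each step, the variables with already fixed indices are put first in the filtration. We obtain
\[
\|V'-\E V'\|_4^2\lesssim\sum_{S\ne\emptyset}\|V'_S\|_4^2\lesssim\V(V').
\]
One application gives the same bound for $V''$, whose terms are independent with laws from a finite list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
Put $t=\tau/s$, $Z=V/s^2$ and $\Theta=(Z-1)^2+s^{-4}\sum_\alpha Y_\alpha^4$. Theorem~\ref{thm:var} and~\eqref{eq:fourth} give $\|\Theta\|_2\lesssim\eta$. Since $|\cos y-e^{-y^2/2}|\le y^4$, telescoping yields
\begin{equation}\label{eq:cos}
\Big|\prod_\alpha\cos(tY_\alpha)-e^{-\tau^2Z/2}\Big|\le t^4\sum_\alpha Y_\alpha^4.
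\end{equation}
If all $|tY_\alpha|\le1$, the right side may be multiplied by $2e^{-\tau^2Z/2}$, because $0\le\cos y\le e^{-y^2/2}$ for $|y|\le1$. Taylor's theorem gives
\[
\Big|e^{-\tau^2Z/2}-e^{-\tau^2/2}+\frac{\tau^2}2(Z-1)e^{-\tau^2/2}\Big|\le\tau^4(Z-1)^2e^{-\tau^2\min\{Z,1\}/2}.
\]
The sum of the two errors is always at most $\tau^4\Theta$. It is at most $2\tau^4e^{-\tau^2/4}\Theta$ if $Z\ge1/2$ and all $|tY_\alpha|\le1$. Outside this event, $(4+\tau^4)\Theta\ge1$. As $\E Z=1$, we conclude that
\[
|\varphi(t)-e^{-\tau^2/2}|\le2\tau^4e^{-\tau^2/4}\,\E\Theta+\tau^4(4+\tau^4)\,\E\Theta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Take expectations in~\eqref{eq:cos} and integrate over $\tau$ against the standard normal density. This gives
\[
\E\, e^{-\widetilde X^2/2}=\E(1+Z)^{-1/2}+O(\Xi/s^4).
\]
For $z\ge0$, the strictly convex function $(1+z)^{-1/2}$ exceeds its tangent at $z=1$ by at least $c\min\{(z-1)^2,1\}$. By Theorem~\ref{thm:var} and the Paley--Zygmund inequality, $(Z-1)^2\ge\V(Z)/2$ with probability at least~$c$. Also $\V(Z)\lesssim\eta\lesssim1$. Hence $\E(1+Z)^{-1/2}-2^{-1/2}\gtrsim\V(Z)$, and the first inequality of Theorem~\ref{thm:var} finishes the proof.
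\end{proof}

\section{The characteristic function}
\label{sec:char}

The local limit theorem in~\cite{KS} comes from log-concavity. This fails for general~$I$: the set $\{e_1,e_2\}-\{e_3,e_4\}$ of four roots gives probabilities proportional to $1,1,2,1,1$. The following estimates take its place.

\begin{theorem}\label{thm:decay}
There is $\delta>0$, depending only on $m_0$, such that the following hold for $0<|t|\le\pi$.
\begin{enumerate}[(a)]
\item If $G$ is nonempty, then $|\varphi(t)|\lesssim(g_{\max}t^2)^{-3/4}$.
\item If $\sigma_v\le\delta s$ for all $v$, then $|\varphi(t)|\lesssim|st|^{-10}$.
\end{enumerate}
\end{theorem}

We first prove a weak estimate for all oriented graphs and then apply it to many independent pieces of~$X$. Throughout this section $0<|t|\le\pi$.

Let $\Gamma$ be an oriented simple graph with skew-symmetric adjacency matrix~$A$. Put
\[
X_\Gamma=\frac12\sum_{u<v}A_{vu}\sgn(R_v-R_u),\qquad \varphi_\Gamma(t)=\E\, e^{itX_\Gamma},\qquad s_\Gamma^2=\V(X_\Gamma).
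\]
This variable has the law of $X'$ for the vectors $e_v-e_u$ with $A_{vu}=1$, so that $M=A$ and $b=0$. Our statements about $X'$ do not use that the roots are positive, and they apply to~$X_\Gamma$.

Conversely, an edge $uv$ of $G$ contributes $\eps_vM_{vu}/2$ to $X'$ if $R_v>R_u$, and $\eps_uM_{uv}/2$ otherwise. Given the signs, $X'$ is therefore a constant plus $X_{\Gamma^\eps}$, where $\Gamma^\eps$ has the matrix
\begin{equation}\label{eq:Aeps}
A^\eps_{vu}=\tfrac12(\eps_vM_{vu}-\eps_uM_{uv})\in\{0,\pm1\}.
\end{equation}
Given only $\eps_v$, the entries $A^\eps_{vu}$ for the neighbors $u$ of $v$ are independent and have means $\eps_vM_{vu}/2$. By~\eqref{eq:entries}, each is nonzero with probability at least~$1/2$.

\begin{lemma}\label{lem:hub}
If $\Gamma$ has a vertex $w$ of valency $g\ge1$, then $|\varphi_\Gamma(t)|\lesssim(gt^2)^{-3/4}$.
\end{lemma}

\begin{proof}
We may assume $gt^2\ge1$. We use the cosine formula of Proposition~\ref{prop:signs}. Fix all $R_v$ with $v\ne w$, and let $f(x)$ be the value of $\prod_{v\ne w}|\cos(tY_v)|$ for $R_w=x$. If $v$ is a neighbor of $w$ and $R_v$ lies between $x$ and $x'$, then the two values of $Y_v$ differ by~$1/2$. So $v$ contributes to $f(x)f(x')$ a factor
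\[
|\cos(ty)\cos(ty+t/2)|\le\tfrac12\big(1+\cos(t/2)\big)\le e^{-t^2/16}.
\]

Divide $[0,1]$ into $L=\lceil(gt^2)^{3/4}\rceil$ equal cells. By Chernoff's bound, outside an event of probability $Le^{-g/(8L)}$, every cell contains $R_v$ for at least $g/(2L)$ neighbors~$v$. Then $f(x)f(x')\le e^{-gt^2/(32L)}$ whenever $|x-x'|\ge2/L$. The set where $f>e^{-gt^2/(64L)}$ thus has diameter at most~$2/L$. Hence
\[
|\varphi_\Gamma(t)|\le Le^{-g/(8L)}+2/L+e^{-gt^2/(64L)},
\]
and the claim follows since $g\ge gt^2/\pi^2$.
\end{proof}

\begin{lemma}\label{lem:light}
Let $g\ge1$. If $G$ has $N$ edges whose two ends have valency at most~$g$, then $|\E\, e^{itX'}|\le\exp(-cNt^2/g^3)$.
\end{lemma}

\begin{proof}
A greedy choice among these edges gives an induced matching of $G$ with at least $N/(2g^2)$ edges. Condition on $U_w$ for all unmatched~$w$. Then $X'$ is a constant plus independent terms, one for each edge $uv$ of the matching.

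The values $R_w$ of the other neighbors of $u$ and $v$ cut $[0,1]$ into at most $2g$ intervals. With probability at least $1/(4g)$, the values $R_u,R_v$ lie in the same interval and $A^\eps_{vu}\ne0$. Exchanging $R_u$ and $R_v$ preserves this event and the measure, and on this event it changes the term by~$\pm1$. The characteristic function of the term thus has modulus at most $1-(1-\cos(t/2))/(4g)\le e^{-ct^2/g}$.
\end{proof}

\begin{proposition}\label{prop:weak}
Every oriented graph with at least one edge satisfies $|\varphi_\Gamma(t)|\lesssim|s_\Gamma t|^{-1/80}$.
\end{proposition}

\begin{proof}
Let $N$ be the number of edges, so that $s_\Gamma^2\asymp N+|a|^2$. We prove one bound for each of the two summands. The first is
\begin{equation}\label{eq:edges}
|\varphi_\Gamma(t)|\lesssim(Nt^2)^{-1/20}.
\end{equation}
Put $L=(Nt^2)^{1/20}$ and assume $L\ge1$. By Lemma~\ref{lem:hub}, we may assume $g_vt^2\le L^2$ for all~$v$. Call $v$ heavy if $g_v>L^6$. If at least half of the edges have no heavy end, Lemma~\ref{lem:light} gives the bound $e^{-cL^2}$. Otherwise, the exponents $p_v=g_v^{-1}\sum_{u\text{ heavy}}g_u$ satisfy $p_vg_v\ge N/2$, and H\"older's inequality gives
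\[
|\varphi_\Gamma(t)|\le\E\prod_{v\text{ heavy}}|\cos(tY_v)|\le\max_{v\text{ heavy}}\E|\cos(tY_v)|^{p_v}.
\]

Given $R_v=r$, the variable $2Y_v$ is a shifted sum of independent Bernoulli variables with variance $r(1-r)g_v$. By Fourier inversion, its atoms have mass $O((r(1-r)g_v)^{-1/2})$. By Chebyshev's inequality, $tY_v$ lies within $L^2$ of its conditional mean except with probability~$L^{-2}$. This range meets $O(L^2)$ periods of $|\cos|$. In each period, the sum of $|\cos y|^{p_v}$ over $y\in\frac t2\mathbb Z$ is $O(1+1/(|t|\sqrt{p_v}))$. Integrating over $r$, we get
\[
\E|\cos(tY_v)|^{p_v}\lesssim\frac1{L^2}+\frac{L^2}{\sqrt{g_v}}+\frac{L^2}{|t|\sqrt{p_vg_v}}\lesssim\frac1L,
\]
which proves~\eqref{eq:edges}.

The second bound is that, for $a\ne0$ and every integer $L\ge1$,
\begin{equation}\label{eq:linear}
|\varphi_\Gamma(t)|\lesssim\frac L{|t||a|}+|t|\sqrt{N/L}.
\end{equation}
The function $\psi(z)=\frac12\sgn z-z$ on $(-1,1)$ extends to an odd function of period one, and
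\[
X_\Gamma=\sum_va_vR_v+\sum_{u<v}A_{vu}\psi(R_v-R_u).
\]
Let $\bar R_v=\lfloor LR_v\rfloor/L$. The difference $\psi(R_v-R_u)-\psi(\bar R_v-\bar R_u)$ has mean zero in each variable, so these differences are orthogonal for distinct edges. It is at most $1/L$ in modulus unless $\bar R_u=\bar R_v$, so its second moment is at most~$2/L$. Thus $X_\Gamma$ is a function of $\bar R$ plus $\sum_va_v(R_v-\bar R_v)$, up to an error of $L^2$-norm at most $\sqrt{2N/L}$.

The variables $R_v-\bar R_v$ are uniform on $[0,1/L]$ and independent of each other and of~$\bar R$. Since $(\sin y/y)^2\le(1+cy^2)^{-1}$, the characteristic function of $\sum_va_v(R_v-\bar R_v)$ has modulus at most $(1+ct^2|a|^2/L^2)^{-1/2}$. This proves~\eqref{eq:linear}.

Finally, let $T=|s_\Gamma t|$, which we may assume to be large. If $Nt^2\ge T^{1/4}$, use~\eqref{eq:edges}. Otherwise $|t||a|\gtrsim T$, and~\eqref{eq:linear} with $L=\lceil\sqrt T\rceil$ gives $O(T^{-1/8})$.
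\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We have $|\varphi(t)|\le|\E\, e^{itX'}|\le\E|\varphi_{\Gamma^\eps}(t)|$. A vertex of valency $g$ in $G$ has valency at least $g/4$ in $\Gamma^\eps$, except with probability $e^{-g/16}$. So (a) follows from Lemma~\ref{lem:hub}.

For (b), we may assume that $T=|st|$ exceeds a large constant. If $\V(X')<s^2/2$, then~\eqref{eq:xi} gives $|\varphi(t)|\le e^{-cT^2}$. We may thus assume that $S=\sum_v\sigma_v^2\asymp s^2$. Put $L=\lceil T^{1/10}\rceil$. Now call a vertex \emph{heavy} if its valency exceeds $L^2$, and \emph{light} otherwise.

\smallskip
\emph{Step 1: weights on the heavy vertices.}
For light $v$, the bound $|a_v|\le2g_v$ gives $\sigma_v^2\le g_v(1+2|a_v|)$ and $1+2|a_v|\le5L^2$. For heavy $u$, define the weight
\[
\omega_u=\sigma_u^2+\sum_{v\text{ light neighbor of }u}(1+2|a_v|),
\]
and let $\Omega$ be the total weight. If $N$ edges join two light vertices, then $S\le\Omega+10L^2N$. If $N\ge S/(20L^2)$, Lemma~\ref{lem:light} gives the bound $\exp(-cT^2/L^8)$, which suffices. So assume $\Omega\ge S/2$. Then
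\[
\omega_u\le6L^2\sigma_u^2\qquad\text{and}\qquad\omega_u\le\sigma_u^2+g_u+2\sqrt{g_u}\,|a|\le4\sigma_u\sqrt S\le C_0\delta\Omega,
\]
where $C_0$ does not depend on~$\delta$.

\smallskip
\emph{Step 2: independent pieces.}
Divide $[0,1]$ into $L$ equal cells, and place $v$ in the cell containing~$R_v$. Let $\Gamma_\ell$ be the subgraph of $\Gamma^\eps$ induced on the $\ell$-th cell. Given the signs and the cells of all vertices, $X'$ is a constant plus independent variables distributed as the $X_{\Gamma_\ell}$. Hence
\begin{equation}\label{eq:product}
|\varphi(t)|\le\E\prod_{\ell=1}^L|\varphi_{\Gamma_\ell}(t)|.
\end{equation}

For heavy $u$, let $\tilde a_u,\tilde g_u,\tilde\sigma_u$ be the parameters of $u$ in the graph $\Gamma_\ell$ containing it. Condition on $\eps_u$ and on the cell of~$u$. By~\eqref{eq:Aeps}, $\tilde a_u$ is a sum of $g_u$ independent terms in $\{0,\pm1\}$ and has mean $\eps_ua_u/(2L)$. Each term is nonzero with probability at least $1/(2L)$, and $\tilde g_u$ counts the nonzero terms.
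\begin{itemize}
\item If $a_u^2\ge L^3g_u$, Hoeffding's inequality gives $|\tilde a_u|\ge|a_u|/(4L)$ except with probability $e^{-L/32}$.
\item If $a_u^2<L^3g_u$, Chernoff's bound gives $\tilde g_u\ge g_u/(4L)$ except with probability $e^{-L/16}$.
\end{itemize}
In both cases, with probability at least $1-e^{-L/32}$,
\[
\tilde\sigma_u^2\ge\frac{\sigma_u^2}{32L^4}\ge\frac{\omega_u}{192L^6}.
\]
Call $u$ \emph{good} if this holds. By Markov's inequality, the good vertices have total weight at least $3\Omega/4$, except with probability $4e^{-L/32}$.

\smallskip
\emph{Step 3: many pieces have large variance.}
A sum of independent variables in $[0,\lambda]$ with mean $\nu$ is at least $x\ge\nu$ with probability at most $(e\nu/x)^{x/\lambda}$. Put $k=1600$. The probability that some $k$ cells together carry weight at least $\Omega/4$ is therefore at most
\[
L^k(4ek/L)^{1/(4C_0\delta)}.
\]
Choose $\delta$ with $1/(4C_0\delta)=k+100$. This probability is then $O(L^{-100})=O(T^{-10})$.

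Outside the exceptional events, order the cells by the total weight of their good vertices. After removing the top $k$ cells, good vertices of weight at least $\Omega/2$ remain. Each of the top $k$ cells thus has good weight at least $\Omega/(2L)$. By~\eqref{eq:variance}, these cells satisfy $s_{\Gamma_\ell}^2t^2\gtrsim T^2/L^7\gtrsim T$. By Proposition~\ref{prop:weak}, each contributes a factor $O(T^{-1/160})$ to~\eqref{eq:product}, and the product of these $k$ factors is $O(T^{-10})$.
\end{proof}

\section{The degree of an order ideal}
\label{sec:ideals}

The \emph{root poset} of a crystallographic root system is the set of positive roots, with their crystallographic lengths, where $\beta\le\gamma$ if $\gamma-\beta$ is a nonnegative combination of simple roots. The \emph{height} of a root is the sum of its coefficients in the simple roots. For an order ideal $I$, the numbers $|W|\Prob(X_I=k)$ are the even Betti numbers of a regular semisimple Hessenberg variety~\cite{DPS}.

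\begin{theorem}\label{thm:idealdegree}
Every nonempty order ideal $I$ in a root poset satisfies $d^5\lesssim s^4$. In particular, $d^2/s^2\lesssim s^{-2/5}\lesssim|I|^{-1/5}$.
\end{theorem}

\begin{proof}
The degree is the maximum, and the variance is the sum, over the irreducible components meeting~$I$. The exceptional types have bounded degree. We may thus assume that the root system is irreducible and classical, with standard coordinates $1,\dots,N$. For $i<j$, the heights are
\[
\operatorname{ht}(e_i-e_j)=j-i,\qquad\operatorname{ht}(e_i+e_j)=2N-i-j+\kappa,
\]
with $\kappa=2,1,0$ in types $B,C,D$. Also $\operatorname{ht}(e_i)=N-i+1$ in type $B$, and $\operatorname{ht}(2e_i)=2(N-i)+1$ in type~$C$.

Let $h$ be the largest height in~$I$. A root with support $\{i,j\}$ has height at least $|j-i|$. So $g_{\max}\le2h$, and $d\lesssim h$ by Lemma~\ref{lem:degree}. It remains to show that $h^5\lesssim s^4$ for $h\ge10$.

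Let $\rho$ be the sum of the roots in $I$, with $2e_i$ rescaled to $e_i$. Proposition~\ref{prop:signs} gives $|\rho|^2\lesssim|a|^2+|I|\lesssim s^2$. Put $f_k=\rho_1+\dots+\rho_k$ and $f_0=0$. Every root contributes a nonnegative amount to each $f_k$, and it contributes at most three times its height to $\sum_kf_k$. Hence
\[
\sum_kf_k\le3h|I|\lesssim hs^2.
\]

The ideal contains a root $e_i-e_j$ with $j-i\ge(h-3)/2$. Indeed, suppose that a root of height $h$ is not a difference of unit vectors, and let $i$ be the smallest index in its support. Then $h\le2(N-i)+1$, and the root lies above $e_i-e_{N-1}$. With $e_i-e_j$, the ideal contains all $e_u-e_v$ for $i\le u<v\le j$. So $f_k\gtrsim h^2$ for $k=\lfloor(i+j)/2\rfloor$.

We conclude with a discrete form of Nash's inequality~\cite{Nash}. By telescoping and the Cauchy--Schwarz inequality,
\[
h^3\lesssim f_k^{3/2}\le\frac32\sum_{\ell=1}^k|\rho_\ell|(f_\ell+f_{\ell-1})^{1/2}\le\frac32|\rho|\Big(2\sum_\ell f_\ell\Big)^{1/2}\lesssim h^{1/2}s^2.\qedhere
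\]
\end{proof}

\section{Limit theorems}
\label{sec:limits}

Let $p(x)=e^{-x^2/2}/\sqrt{2\pi}$. We measure the global and the local error of the normal approximation by
\[
K(I)=\sup_{x\in\mathbb R}\Big|\Prob(\widetilde X\le x)-\int_{-\infty}^xp(y)\,dy\Big|,\qquad
\Lambda(I)=\sup_{k\in\mathbb Z}\Big|s\Prob(X=k)-p\Big(\frac{k-\mu}s\Big)\Big|.
\]
A sequence of sets \emph{satisfies the CLT} if $K\to0$. It \emph{satisfies the local limit theorem} if $s\to\infty$ and $\Lambda\to0$, which is the conclusion of~\cite[Corollary~6.8]{KS}. As $X-\mu$ takes values in $\frac12\mathbb Z$, the CLT also forces $s\to\infty$, see~\cite[Proposition~6.15]{KS}.

\begin{theorem}\label{thm:main}
Let $W^{(1)},W^{(2)},\dots$ be finite Coxeter groups with $m_{\max}$ bounded. Let $I^{(n)}$ be any nonempty set of positive roots of $W^{(n)}$, with degree $d_n$, dependency number $D_n$ and variance~$s_n^2$.
\begin{enumerate}[(a)]
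\item The sequence satisfies the CLT if and only if it satisfies the local limit theorem.
\item We have $d_n/s_n\to0$ if and only if the sequence satisfies the CLT and $D_n/s_n^2\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rate}
There is a constant $C$, depending only on $m_0$, such that every nonempty $I\subseteq\Phi^+$ satisfies
\[
K(I)\le C\Big(\frac1s+\frac{d^2}{s^2}\Big),\qquad\text{and}\qquad\Lambda(I)\le C\,\frac{d^2}{s^2}\quad\text{if }s\ge Cd.
\]
\end{theorem}

\begin{theorem}\label{thm:ideals}
There are absolute constants $c,C>0$ with the following properties. Every nonempty order ideal $I$ in a root poset satisfies
\[
K(I),\ \Lambda(I)\le C|I|^{-1/5}.
\]
There are arbitrarily large order ideals in type $A$ with $K(I),\ \Lambda(I)\ge c|I|^{-1/5}$.
\end{theorem}

By Theorem~\ref{thm:idealdegree}, these ideals also attain both bounds of Theorem~\ref{thm:rate} up to a constant factor. Since $s^2\gtrsim|I|$, the condition $D_n/s_n^2\to0$ holds whenever $D_n/|I^{(n)}|\to0$. For such sequences, $d_n/s_n\to0$ is necessary and sufficient for each of the two limit theorems. We give consequences and examples first, and all proofs in Section~\ref{sec:proofs}.

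\begin{corollary}\label{cor:kinv}
Let $1\le k<n$, and let $X_I$ count the inversions $(i,j)$ with $j-i\le k$ of a random permutation in $\mathfrak S_n$. Then
\[
K(I)\lesssim\frac1{\sqrt{nk}}+\frac k{n+k^2},\qquad\Lambda(I)\lesssim\frac k{n+k^2}.
\]
Both errors are $O(n^{-1/2})$, uniformly in~$k$.
\end{corollary}

\begin{example}\label{ex:graphs}
Every acyclic oriented graph is a set of positive roots in type~$A$.
\begin{enumerate}[(1)]
\item Orient $K_{n,n}$ from left to right. Attach $n$ incoming pendant edges to each left vertex and $n$ outgoing pendant edges to each right vertex. Then $|a_v|\le1$, $s\asymp n$ and $D\asymp n$, while $\|M\|\ge n$. The CLT fails by Theorem~\ref{thm:main}, although $\max_v\sigma_v=o(s)$.

\item Take $n$ directed paths of length two starting in a vertex $z$ and $n$ such paths ending in~$z$, all disjoint apart from~$z$. Given $R_z=x$, the paths contribute independently to $X_\Gamma$. An outgoing path contributes $1$ with probability $x^2/2$, contributes $-1$ with probability $(1-x)^2/2$, and contributes $0$ otherwise. Its mean is $x-\frac12$ and its variance is~$\frac14$. An incoming path has the opposite signs. For every $x$, the sum thus has mean $0$ and variance $n/2$, and the CLT holds. However, $D\asymp n\asymp s^2$ and $d\asymp s$. So the condition on $D_n$ cannot be dropped from Theorem~\ref{thm:main}(b).
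\end{enumerate}
\end{example}

\begin{remark}\label{rem:dihedral}
The bound on $m_{\max}$ cannot be dropped either. Let $\nu_0,\dots,\nu_N$ be any palindromic sequence of positive integers with $N\ge2$ and sum~$m$. Number the positive roots of $I_2(m)$ by angle, and let $I$ consist of those in positions $\nu_0+\dots+\nu_k$ for $0\le k<N$. The inversion sets are the initial and final segments, so $\Prob(X_I=k)=\nu_k/m$. For even $N$ and $\nu_k=(2+(-1)^k)\binom Nk$, the CLT holds and the local limit theorem fails.
\end{remark}

Large dihedral components thus produce essentially arbitrary symmetric summands, and these are governed by a theorem of Rotar'~\cite{Rot}, see also~\cite[Chapter~III, \S5]{Shi}. Consider an array whose rows consist of independent centered variables with variances summing to one. Let $F_j$ be the distribution function of the $j$-th variable in a row, and $N_j$ that of the centered normal law with the same variance. The row sums converge to the standard normal law if and only if
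\begin{equation}\label{eq:rotar}
\sum_j\int_{|x|>\epsilon}|x|\,|F_j(x)-N_j(x)|\,dx\longrightarrow0\qquad\text{for all }\epsilon>0.
\end{equation}

\begin{corollary}\label{cor:dihedral}
Consider a sequence of nonempty sets $I$ of positive roots in arbitrary finite Coxeter groups, and let $s^2=\V(X_I)$. Let $I_1,\dots,I_r$ be the parts of $I$ in the dihedral components of order greater than $12$, and let $I_0$ be the rest. Put $d(\emptyset)=1$ and $D(\emptyset)=0$, and assume $D(I_0)/s^2\to0$. Then the CLT holds if and only if $d(I_0)/s\to0$ and the variables $(X_{I_j}-|I_j|/2)/s$ with $j\ge1$ satisfy~\eqref{eq:rotar}.
\end{corollary}

Our results do not decide the CLT for every sequence. Theorem~\ref{thm:main}(a) covers the remaining case, but part (b) gives no criterion there.

\begin{problem}
Characterize the sequences with $D_n\asymp s_n^2$ that satisfy the CLT, as the one in Example~\ref{ex:graphs}(2) does.
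\end{problem}

\subsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:ideals} and Corollaries~\ref{cor:kinv} and~\ref{cor:dihedral}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Since $K\le1$, we may assume for both claims that $\eta=d^2/s^2$ is below a small constant. By Lemma~\ref{lem:degree}, Theorem~\ref{thm:decay}(b) then applies. Put $\tau_0=\eta^{-1/9}$. Using Corollary~\ref{cor:upper} for $|\tau|\le\tau_0$ and Theorem~\ref{thm:decay}(b) for $|\tau|>\tau_0$, we get
\[
\int_{-\pi s}^{\pi s}\big|\varphi(\tau/s)-e^{-\tau^2/2}\big|\Big(1+\frac1{|\tau|}\Big)d\tau\lesssim\eta+\eta^2\tau_0^9+\tau_0^{-9}\lesssim\eta.
\]
Esseen's smoothing inequality now gives $K\lesssim\eta+1/s$. Fourier inversion gives
\begin{equation}\label{eq:inversion}
2\pi\Lambda\le\int_{-\pi s}^{\pi s}\big|\varphi(\tau/s)-e^{-\tau^2/2}\big|\,d\tau+\int_{|\tau|>\pi s}e^{-\tau^2/2}d\tau.
\end{equation}
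The last integral is $O(s^{-2})$, and $s^{-2}\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We omit the index $n$ and start with (b). If $d/s\to0$, then $s\to\infty$, and both limit theorems hold by Theorem~\ref{thm:rate}. Moreover, $D\lesssim d^2=o(s^2)$ by Lemma~\ref{lem:degree}.

Conversely, assume the CLT and $D=o(s^2)$. Then $s\to\infty$ and $g_{\max}=o(s^2)$. We first show that $\max_v|a_v|=o(s)$. Let $T_v$ be the contribution to $X'$ of the roots whose support contains~$v$. Then $X-\mu-T_v$ is independent of~$U_v$. Given $U_v$, the edges at $v$ contribute $g_v$ independent bounded terms to $T_v$, and their means sum to $a_vU_v/2$. Thus $\|T_v-a_vU_v/2\|_2\lesssim\sqrt{g_v}$. For $a_v\ne0$, the characteristic function of $a_vU_v/2$ vanishes at $2\pi/a_v$, so
\[
|\varphi(2\pi/a_v)|\lesssim\sqrt{g_v}/|a_v|.
\]
Suppose that along a subsequence there are vertices with $|a_v|\ge\theta s$ for a fixed $\theta>0$. Then $\varphi(\tau/s)\to0$ at the bounded points $\tau=2\pi s/a_v$. This contradicts the CLT, which gives $\varphi(\tau/s)\to e^{-\tau^2/2}$ uniformly on compact sets.

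Hence $\max_v\sigma_v=o(s)$, and so $\Xi=o(s^4)$. The CLT also gives $\E\, e^{-\widetilde X^2/2}\to2^{-1/2}$. Corollary~\ref{cor:lower} yields $\|M\|^4\le\|P\|_\HS^2=o(s^4)$, and $d=o(s)$ follows from Lemma~\ref{lem:degree}.

For (a), the local limit theorem implies the CLT by summation over intervals. Conversely, assume the CLT. It suffices to show $\Lambda\to0$ along subsequences on which $g_{\max}/s^2$ either tends to zero or is bounded below by some $\theta>0$. In the first case, use (b) and Theorem~\ref{thm:rate}. In the second case, Theorem~\ref{thm:decay}(a) gives
\[
|\varphi(\tau/s)|\lesssim\min\{1,(\theta\tau^2)^{-3/4}\}\qquad\text{for }|\tau|\le\pi s.
\]
This majorant is integrable, so~\eqref{eq:inversion} tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
For large $|I|$, the upper bounds follow from Theorems~\ref{thm:idealdegree} and~\ref{thm:rate} and from $s^2\gtrsim|I|$. For bounded $|I|$, they follow from $K\le1$ and $\Lambda\le s+1\le|I|+1$.

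For the lower bounds, let $q$ be a large integer and $N=3q^3$. In type $A_{N-1}$, put
\[
\ell(i)=\min\big\{q^2,\lfloor i/q\rfloor,\lfloor(N-i)/q\rfloor\big\},\qquad I=\{e_i-e_j\mid i<j\le i+\ell(i)\}.
\]
The function $i+\ell(i)$ is weakly increasing and at most $N$, so $I$ is an order ideal. Since $\ell=q^2$ on $[q^3,2q^3]$, we have $|I|\asymp q^5$.

A vertex $v$ has $\ell(v)$ larger neighbors. As $|\ell(i)-\ell(v)|\le q$ for $|i-v|\le q^2$, its number of smaller neighbors differs from $\ell(v)$ by at most~$q$. Thus $|a_v|\le q$ and $g_v\le2q^2$. It follows that $s^2\asymp q^5$ and $\Xi\lesssim q^7$.

For $u\in[q^3+q^2,2q^3-q^2]$, we have $M_{vu}=\sgn(u-v)$ if $|u-v|\le q^2$, and $M_{vu}=0$ otherwise. If $u<w$ lie in this range and $k=w-u\le q^2/3$, then
\[
P_{uw}=2(q^2-k)-(k-1)\ge q^2.
\]
There are at least $cq^5$ such pairs, so $\|P\|_\HS^2\gtrsim q^9$. Corollary~\ref{cor:lower} gives
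\[
\big|\E\, e^{-\widetilde X^2/2}-2^{-1/2}\big|\gtrsim1/q\asymp|I|^{-1/5}.
\]
The left side is at most $2K$, by integration by parts. It is also $O(\Lambda+1/s)$, by comparison with a Riemann sum of mesh $1/s$ for $\int e^{-x^2/2}p(x)\,dx=2^{-1/2}$. Since $1/s\asymp q^{-5/2}$, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kinv}]
We have $g_{\max}\le2k$ and $|I|\ge nk/2$, and $a_v\ge k/2$ for $v\le k/4$. Hence $d\lesssim k$ and $s^2\gtrsim nk+k^3$, so $d^2/s^2\lesssim k/(n+k^2)\le n^{-1/2}$. Theorem~\ref{thm:rate} gives the claim for large~$n$, and the finitely many other cases only affect the constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dihedral}]
Both sides of the equivalence imply $s\to\infty$, so we assume this. Let $s_0^2=\V(X_{I_0})$, and let $\zeta$ be an independent centered normal variable with variance $s^2-s_0^2$. Apply the theorem of Rotar' to $X_{I_0}+\dots+X_{I_r}$ and to $X_{I_0}+\zeta$. It shows that $X_I$ satisfies the CLT if and only if $X_{I_0}+\zeta$ does and the terms with $j\ge1$ satisfy~\eqref{eq:rotar}.

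It remains to show that $X_{I_0}+\zeta$ satisfies the CLT if and only if $d(I_0)=o(s)$. Passing to subsequences, we may assume that $s_0/s$ converges. If the limit is zero, both statements hold, since $d(I_0)\lesssim1+s_0$. If it is positive, divide by the characteristic function of $\zeta/s$ to see that $X_{I_0}+\zeta$ satisfies the CLT if and only if $X_{I_0}$ does. Theorem~\ref{thm:main}(b) with $m_0=6$ completes the proof.
\end{proof}

\end{document}
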